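\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bi}{\leftrightarrow}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Structure Identifiability for Cyclic Linear\\ Causal Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of a linear causal model with feedback loops and latent confounders is determined by its covariance matrix. For simple mixed graphs we give a local condition, checkable in polynomial time, under which the answer is complete. The graphs that are distributionally equivalent to the given one up to closure are then exactly those obtained by reversing disjoint directed cycles, and the parameters are generically identifiable. The condition holds with high probability for random graphs, from logarithmic average degree up to the uniform distribution. As a consequence, all but an exponentially small fraction of simple mixed graphs are determined, among all simple mixed graphs, by a generic covariance matrix in their model. This is so even though almost all of these graphs entail no conditional independence. Maximizing the Bayesian information criterion then recovers the graph itself, with all of its cycles and bidirected edges.
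\end{abstract}

\section{Introduction}

Observational data can identify a causal graph only up to equivalence, and the equivalence classes are expected to be large when feedback, hidden confounding and Gaussian errors occur together. We show that for linear models the opposite is typical. As explained in Section~\ref{sec:background}, such a model is specified by a mixed graph, with directed edges for direct effects and bidirected edges for correlated errors. We study graphs that are \emph{simple}, meaning that each pair of vertices carries at most one edge. Directed cycles are allowed.

One line of research describes what can be learned from conditional independence; see \cite{richardson,claassen} for cyclic graphs and \cite{strobl} for cycles together with confounders. A covariance matrix carries more information than its conditional independences, and score-based methods aim to use all of it \cite{nowzohour,amendola,khorasani,asiaee}. Their target is the distributional equivalence class. Am\'endola, Dettling, Drton, Onori and Wu \cite{amendola} proposed such a method for simple mixed graphs. They proved that these models have the expected dimension, and that graphs sharing their skeleton and collider triples are equivalent up to closure. They left open what the equivalence classes are, whether the parameters are identifiable, and how to rule out an acyclic explanation of an estimated feedback loop.

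More is known when cycles or confounders are excluded. For acyclic simple graphs, the parameters are generically identifiable \cite{brito}, there are separate necessary and sufficient conditions for equivalence \cite{nowzohour}, and a given pair can be tested by a randomized algorithm \cite{vanommen}. For graphs without bidirected edges, Ghassami et al.\ \cite{ghassami} describe equivalence through sequences of support rotations. The sharpest results assume non-Gaussian errors. If these are independent, then the only ambiguity is that the equations along a directed cycle may be solved in the opposite direction \cite{lacerda}; see \cite{dai} for an extension to latent variables.

In this paper we prove that second moments alone typically leave only this same ambiguity, even with correlated errors. We call a vertex \emph{anchored} if its neighborhood satisfies two combinatorial conditions. For instance, a vertex is anchored if it has three arrowheads and lies in no triangle. The total effects of an anchored vertex appear in every equivalent model (Theorem~\ref{thm:local}). If all vertices are anchored, we obtain the exact equivalence class, among \emph{all} mixed graphs, together with generic identifiability of the parameters (Theorem~\ref{thm:equiv} and Corollary~\ref{cor:ident}). Random graphs are anchored over a wide range of densities (Theorem~\ref{thm:random}), and almost every simple mixed graph is the only simple member of its class (Corollary~\ref{cor:uniform}). The scores of \cite{amendola} are then consistent for the graph itself (Theorem~\ref{thm:bic}).

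The proof reads the model off a single tangent space. This strategy is borrowed from the identifiability theory of tensor decompositions \cite{chiantini} and from generic global rigidity \cite{connelly}. Tangent spaces have also been used to distinguish structural equation models with equal error variances \cite{dhw}. We make no assumption on the variances.

\section{Background}
\label{sec:background}

A mixed graph $G=(V,D,B)$ has $p=|V|$ vertices, a set $D$ of directed edges $i\to j$ and a set $B$ of bidirected edges $i\bi j$, with no loops. Two vertices are \emph{adjacent} if some edge joins them. For $k\in V$, let $\pa(k)$ be its set of parents and put
\begin{align*}
\fa(k)&=\{k\}\cup\pa(k),\\
C_k&=\{k\}\cup\{c: k\to c\},\\
\inc(k)&=\{u: u\to k\text{ or }u\bi k\}.
\end{align*}
Thus $\inc(k)$ collects the other endpoints of the edges with an arrowhead at $k$. In a simple graph, $C_k$ and $\inc(k)$ are disjoint.

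A \emph{parameter} for $G$ is a pair $\theta=(\Lambda,\Omega)$ of real $V\times V$ matrices. Here $\Lambda$ is supported on $D$ with $I-\Lambda$ invertible, and $\Omega$ is positive definite with off-diagonal support in $B$. The entries of $\theta$ that are indexed by edges are its \emph{edge coefficients}. If $X=\Lambda^TX+\varepsilon$ and $\varepsilon$ has covariance matrix $\Omega$, then $X$ has covariance matrix
\[
\phi(\theta)=A\Omega A^T,\qquad A=(I-\Lambda)^{-T}.
\]
The $k$th column $a_k$ of $A$ is the vector of \emph{total effects} of $\varepsilon_k$ on $X$. The model $\mathcal M_G$ is the set of all matrices $\phi(\theta)$.

We will also use \emph{complex parameters}. These have the same supports and an invertible $I-\Lambda$, while $\Omega$ is only required to be symmetric. A statement holds for \emph{generic} $\theta$ if it holds on a nonempty Zariski-open set of complex parameters. It then holds for Lebesgue-almost every real parameter. Let $\mathcal V_G$ be the Zariski closure of $\mathcal M_G$ among complex symmetric matrices. This variety is irreducible and contains the images of all complex parameters. Its dimension is at most $p+|D|+|B|$, and by \cite[\S3]{amendola},
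\begin{equation}\label{eq:dim}
\dim\mathcal V_G=p+|D|+|B|\quad\text{if $G$ is simple.}
\end{equation}

\begin{definition}
Mixed graphs $G$ and $H$ are \emph{distributionally equivalent up to closure} if $\mathcal M_G$ and $\mathcal M_H$ have the same Euclidean closure. They are \emph{algebraically equivalent} if $\mathcal V_G=\mathcal V_H$.
\end{definition}

The first notion implies the second. One source of equivalence is always present in a cyclic graph \cite{lacerda,ghassami}: the $k$th equation may be solved for a different variable that appears in it.

\begin{definition}
A permutation $\pi$ of $V$ is \emph{admissible} for $G$ if $\pi(k)\in\fa(k)$ for all $k$. The \emph{reversal} $G^\pi$ is the mixed graph in which $\pi(k)$ has parent set $\fa(k)\setminus\{\pi(k)\}$, and in which $\pi(k)\bi\pi(l)$ if and only if $k\bi l$ in $G$.
\end{definition}

Admissible permutations correspond to collections of vertex-disjoint directed cycles. The identity corresponds to the empty collection and gives $G$ itself. A reversal has as many edges as $G$, but it may have another skeleton and may fail to be simple.

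Suppose that the numbers $c_k=(I-\Lambda)_{\pi(k)k}$ are nonzero. Let $Q$ be the matrix whose only nonzero entries are $Q_{k\pi(k)}=1/c_k$. Then
\begin{equation}\label{eq:reversal}
I-\Lambda^\pi=(I-\Lambda)Q,\qquad \Omega^\pi=Q^T\Omega Q
\end{equation}
defines a parameter $\theta^\pi$ for $G^\pi$ with $\phi(\theta^\pi)=\phi(\theta)$. Parameters with all $c_k\neq0$ are dense, and $G$ is in turn a reversal of $G^\pi$. Hence $G$ and $G^\pi$ are distributionally equivalent up to closure.

\section{Identifiable Total Effects}
\label{sec:local}

Throughout this section, $G$ is a simple mixed graph. Our condition asks that the arrowheads around a vertex come from sufficiently unrelated places.

\begin{definition}\label{def:anchored}
A vertex $k$ is \emph{anchored} if the following two conditions hold.
\begin{itemize}
\item[(A1)] Consider the undirected graph on $\inc(k)$ that joins two vertices when they are not adjacent in $G$. Each of its connected components contains an odd cycle.
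\item[(A2)] For every child $c$ of $k$, there are distinct vertices $u_l$, $l\in\pa(c)\cap C_k$, such that $u_l\in\inc(l)\setminus C_k$ and $u_l$ is not adjacent to $c$.
\end{itemize}
The graph $G$ is \emph{anchored} if all of its vertices are.
\end{definition}

Condition (A1) is a test for bipartiteness and (A2) is a bipartite matching problem, so both can be checked in polynomial time.

\begin{example}\label{ex:triangle}
Suppose that $k$ lies in no triangle of the skeleton and that $|\inc(k)|\ge3$. The graph in (A1) is then complete and contains a triangle. For a child $c$ we have $\pa(c)\cap C_k=\{k\}$, and any element of $\inc(k)$ can serve as $u_k$. So $k$ is anchored.
\end{example}

The following theorem makes no assumption on the remaining vertices of $G$, and the competing graph $H$ need not be simple.

\begin{theorem}\label{thm:local}
Let $G$ be simple and let $\theta$ be generic. Let $H$ be any mixed graph that is algebraically equivalent to $G$ or has at most as many edges as $G$. Let $\theta'=(\Lambda',\Omega')$ be a real or complex parameter for $H$ with $\phi(\theta')=\phi(\theta)$. Then, for every anchored vertex $k$ of $G$, some column of $(I-\Lambda')^{-T}$ is proportional to $a_k$.
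\end{theorem}

We prepare the proof in \S\ref{subsec:lemmas} and complete it in \S\ref{subsec:recover}.

\subsection{Useful Lemmas}
\label{subsec:lemmas}

For vectors $u,v$, write $u\odot v=uv^T+vu^T$. Let $\delta_i$ be the $i$th standard basis vector, and let $\sigma_i$ be the $i$th column of $\Sigma=\phi(\theta)$. Let $T_\theta$ be the image of the differential of the parametrization at $\theta$.

\begin{lemma}\label{lem:tangent}
For any mixed graph and any complex parameter $\theta$, the space $T_\theta$ is spanned by the matrices $a_i\odot a_j$ with $i=j$ or $i\bi j$, together with the matrices $\sigma_l\odot a_i$ with $l\to i$. It also contains $\sigma_i\odot a_i$ for every $i$.
\end{lemma}

\begin{proof}
Since $dA=A\,(d\Lambda)^TA$, we have
\[
d\Sigma=A\,(d\Lambda)^T\Sigma+\Sigma\,(d\Lambda)\,A^T+A\,(d\Omega)\,A^T,
\]
which gives the spanning set. The $i$th column of the identity $\Sigma(I-\Lambda)=A\Omega$ reads
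\[
\sigma_i=\sum_{l\in\pa(i)}\lambda_{li}\sigma_l+\sum_j\omega_{ji}a_j .
\]
Taking the product with $a_i$ proves the last claim.
\end{proof}

We return to the simple graph $G$ and change coordinates. Put
\[
\tilde T=\{A^{-1}YA^{-T}:Y\in T_\theta\},\qquad h_l=A^{-1}\sigma_l=\Omega(I-\Lambda)^{-1}\delta_l .
\]
Let $N$ be the set of unordered pairs of distinct vertices that are not joined by a bidirected edge. For $x\in\mathbb C^D$, define $M(x)=\sum_{l\to i}x_{li}\,h_l\odot\delta_i$. Its entries are
\begin{equation}\label{eq:M}
M(x)_{uv}=\sum_{l\in\pa(v)}x_{lv}(h_l)_u+\sum_{l\in\pa(u)}x_{lu}(h_l)_v .
\end{equation}
By Lemma~\ref{lem:tangent}, a symmetric matrix belongs to $\tilde T$ if and only if it agrees with some $M(x)$ on $N$. Moreover, $h_k\odot\delta_c\in\tilde T$ for all $c\in C_k$.

The next two lemmas reduce to the generic injectivity of a linear map that depends rationally on $\theta$. We test injectivity along the curve
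\[
\theta(t)=(t\Lambda_0,\;I+t\Omega_0),
\]
where $\Lambda_0$ and $\Omega_0$ have zero diagonal and algebraically independent edge coefficients. Let $S=\Lambda_0+\Omega_0$. Then $S_{ul}\ne0$ if and only if $u\in\inc(l)$, and
\[
h_l=\delta_l+t\,S\delta_l+O(t^2).
\]
If the map is not generically injective, then its rank is deficient for every $\theta$. Along the curve it therefore has a kernel vector with entries in $\mathbb C(t)$. After multiplication by a power of $t$, this vector is regular and nonzero at $t=0$. We mark values at $t=0$ with a bar. For any $x=x(t)$ that is regular at $0$, equation~\eqref{eq:M} and the simplicity of $G$ give
\begin{equation}\label{eq:order0}
M(x)_{uv}=\bar x_{uv}+O(t)\quad\text{if }u\to v,
\end{equation}
and, if $u$ and $v$ are distinct and not adjacent,
\begin{equation}\label{eq:order1}
M(x)_{uv}=t\Big(\sum_{l\in\pa(v)}\bar x_{lv}S_{ul}+\sum_{l\in\pa(u)}\bar x_{lu}S_{vl}\Big)+O(t^2).
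\end{equation}

\begin{lemma}\label{lem:A1}
Suppose that $k$ satisfies (A1) and that $\theta$ is generic. If $h_k\odot y\in\tilde T$, then $y$ is supported on $C_k$.
\end{lemma}

\begin{proof}
Since $h_k\odot\delta_c\in\tilde T$ for $c\in C_k$, we may subtract the coordinates of $y$ in $C_k$. It thus suffices to show that the map
\[
(x,y)\mapsto\big(M(x)+h_k\odot y\big)\big|_N
\]
is generically injective on pairs $(x,y)$ with $y$ vanishing on $C_k$. Suppose not, and take a kernel vector along the curve with $(\bar x,\bar y)\neq0$.

We first compare constant terms, using \eqref{eq:order0} and \eqref{eq:order1}. The constant term of $h_k\odot y$ is $\delta_k\odot\bar y$, so we obtain the following.
\begin{itemize}
\item If $j\neq k$ is not adjacent to $k$, then $\bar y_j=0$.
\item If $l\to i$ and $i\ne k$, then $\bar x_{li}=0$. For $l=k$ this uses $y_i=0$.
\item If $j\to k$, then $\bar x_{jk}=-\bar y_j$.
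\end{itemize}
Hence $\bar y$ is supported on $\inc(k)$, the vector $\bar x$ is supported on edges into $k$, and $\bar y\neq0$.

Now let $u,v\in\inc(k)$ be distinct and not adjacent. Neither of them equals $k$, so \eqref{eq:order1} gives $M(x)_{uv}=O(t^2)$. The coefficient of $t$ in entry $(u,v)$ of the kernel equation is therefore
\[
S_{uk}\,\bar y_v+S_{vk}\,\bar y_u=0 .
\]
So the ratio $\bar y_u/S_{uk}$ changes sign along every edge of the graph in (A1). It must vanish on an odd cycle, and hence on every component. This contradicts $\bar y\ne0$.
\end{proof}

\begin{lemma}\label{lem:A2}
Suppose that $k$ satisfies (A2) and that $\theta$ is generic. If $Y\in\tilde T$ vanishes outside $C_k\times C_k$, then $Y_{kc}=0$ for every child $c$ of $k$.
\end{lemma}

\begin{proof}
Let $N'$ consist of the pairs in $N$ that are not contained in $C_k$. We claim that $x\mapsto M(x)|_{N'}$ is generically injective. This implies the lemma. Indeed, $Y$ agrees on $N$ with some $M(x)$ and vanishes on $N'$. The claim gives $x=0$, so $Y$ vanishes on $N$. Finally, $\{k,c\}\in N$ because $G$ is simple.

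Suppose that the claim fails, and take a kernel vector along the curve with $\bar x\ne0$. By \eqref{eq:order0}, $\bar x$ is supported on edges with both endpoints in $C_k$. Let $c$ be the head of an edge on which $\bar x$ is nonzero. No parent of $k$ lies in $C_k$, so $c$ is a child of $k$. Put $L=\pa(c)\cap C_k$, and let $U=\{u_l:l\in L\}$ be the set provided by (A2).

For $u\in U$, the pair $\{u,c\}$ is nonadjacent and belongs to $N'$. Since $u\notin C_k$, the vector $\bar x$ vanishes on all edges into $u$. Thus \eqref{eq:order1} yields
\[
\sum_{l\in L}S_{ul}\,\bar x_{lc}=0,\qquad u\in U .
\]
The sets $U$ and $L$ are disjoint, so the nonzero entries of the square matrix $(S_{ul})_{u\in U,\,l\in L}$ belong to different edges and are algebraically independent. Its determinant contains the monomial $\prod_{l}S_{u_ll}$ and is therefore nonzero. Hence $\bar x_{lc}=0$ for all $l\in L$, which contradicts the choice of $c$.
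\end{proof}

\subsection{Recovering Total Effects}
\label{subsec:recover}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\Sigma=\phi(\theta)$. We require the following of $\theta$.
\begin{itemize}
\item[(a)] The conclusions of Lemmas~\ref{lem:A1} and~\ref{lem:A2} hold at every anchored vertex.
\item[(b)] The matrix $\Sigma$ is a smooth point of $\mathcal V_G$, and $T_\theta$ is the tangent space of $\mathcal V_G$ at $\Sigma$.
\item[(c)] For every mixed graph $F$ on $V$, if $\Sigma\in\mathcal V_F$ then $\mathcal V_G\subseteq\mathcal V_F$.
\end{itemize}
These conditions hold generically. For (b), the parametrization is dominant, so its differential has rank $\dim\mathcal V_G$ at a generic point. For (c), there are finitely many graphs $F$, and for each of them $\mathcal V_G\cap\mathcal V_F$ is either $\mathcal V_G$ or a proper subvariety.

If $H$ has at most as many edges as $G$, then (c), equation \eqref{eq:dim} and irreducibility give $\mathcal V_H=\mathcal V_G$. So this equality holds in both cases of the theorem. The parametrization of $H$ then takes its values in $\mathcal V_G$. By (b), the image of its differential at $\theta'$ is contained in $T_\theta$. No genericity of $\theta'$ is needed for this. Let $a_i'$ denote the columns of $(I-\Lambda')^{-T}$. Lemma~\ref{lem:tangent}, applied to $H$, shows that
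\begin{equation}\label{eq:inT}
a_i'\odot a_i'\in T_\theta\quad\text{and}\quad\sigma_k\odot a_i'\in T_\theta\qquad\text{whenever }(I-\Lambda')_{ki}\neq0 .
\end{equation}

Let $k$ be anchored. The $k$th column of $(I-\Lambda')^{-T}(I-\Lambda')^T=I$ reads
\[
\delta_k=\sum_i(I-\Lambda')_{ki}\,a_i' .
\]
Multiply this by $A^{-1}=(I-\Lambda)^T$. The $k$th coordinate on the left is then $1$. Hence there is an index $i$ with $(I-\Lambda')_{ki}\ne0$ such that $y=A^{-1}a_i'$ has $y_k\ne0$.

By \eqref{eq:inT}, both $h_k\odot y$ and $yy^T$ belong to $\tilde T$. Lemma~\ref{lem:A1} shows that $y$ is supported on $C_k$. Lemma~\ref{lem:A2} then gives $y_ky_c=0$ for every child $c$ of $k$. Therefore $y=y_k\delta_k$, that is, $a_i'=y_ka_k$.
\end{proof}

Two anchored vertices are already enough to certify the presence of feedback.

\begin{corollary}\label{cor:feedback}
If a directed cycle of the simple graph $G$ contains two anchored vertices, then no acyclic mixed graph is algebraically equivalent to $G$.
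\end{corollary}

\begin{proof}
Let $k$ and $l$ be the two vertices. For generic $\theta$, the support of $a_k$ is the set of descendants of $k$, including $k$. So $a_k$ and $a_l$ are linearly independent and have the same support.

Suppose that $H$ is acyclic and $\mathcal V_H=\mathcal V_G$. The image of the complex parametrization of $H$ contains a nonempty Zariski-open subset of $\mathcal V_G$. Hence $\phi(\theta)=\phi(\theta')$ for a generic $\theta$ and some complex parameter $\theta'$ for $H$. By Theorem~\ref{thm:local}, two different columns of $(I-\Lambda')^{-T}$ have the same support. This is impossible, because that matrix is unit triangular in a topological order of $H$.
\end{proof}

\section{Characterization of Distributional Equivalence}
\label{sec:equiv}

When all vertices are anchored, the total effects determine the whole model.

\begin{theorem}\label{thm:equiv}
Let $G$ be an anchored simple mixed graph. For any mixed graph $H$ on $V$, the following are equivalent:
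\begin{itemize}
\item[(i)] $H$ is a reversal of $G$;
\item[(ii)] $H$ and $G$ are distributionally equivalent up to closure;
\item[(iii)] $H$ and $G$ are algebraically equivalent.
\end{itemize}
Moreover, let $\theta$ be generic. Then the parameters $\theta'$, for arbitrary mixed graphs, that satisfy $\phi(\theta')=\phi(\theta)$ and have at most $|D|+|B|$ nonzero edge coefficients are exactly the $\theta^\pi$ with $\pi$ admissible for $G$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be a nonempty Zariski-open set of complex parameters for $G$ on which Theorem~\ref{thm:local} holds and all edge coefficients are nonzero. Take $\theta\in\mathcal U$, and let $H$ and $\theta'$ be as in that theorem. For every $k$, there are an index $\pi(k)$ and a scalar $c_k\neq0$ with $a'_{\pi(k)}=c_ka_k$. The vectors $a_k$ are linearly independent, so $\pi$ is a permutation.

Inverting the relation between the two matrices of total effects gives $I-\Lambda'=(I-\Lambda)Q$, where the nonzero entries of $Q$ are $Q_{k\pi(k)}=1/c_k$. The diagonal entries of $I-\Lambda'$ equal $1$, and so $c_k=(I-\Lambda)_{\pi(k)k}$. In particular, $\pi$ is admissible. Finally,
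\[
\Omega'=(I-\Lambda')^T\phi(\theta)(I-\Lambda')=Q^T\Omega Q .
\]
Thus $\theta'=\theta^\pi$. Taking $H$ to be the graph of nonzero edge coefficients of $\theta'$ proves the last assertion, the converse being \eqref{eq:reversal}.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were noted in Section~\ref{sec:background}. Assume (iii). The set $\phi(\mathcal U)$ is constructible and dense in $\mathcal V_G=\mathcal V_H$, so it contains a nonempty Zariski-open subset of $\mathcal V_H$. The preimage of this subset is a nonempty Zariski-open set of complex parameters for $H$. It therefore contains a point $\theta'$ whose edge coefficients are all nonzero. By the first part of the proof, $\theta'=\theta^\pi$ for some $\theta\in\mathcal U$ and some admissible $\pi$. Comparing supports gives $H=G^\pi$.
\end{proof}

In a simple graph, the sets $\fa(k)$ are pairwise distinct. So there is at most one candidate for $\pi$, found by matching these sets with those of $H$. Equivalence to an anchored graph can thus be decided in deterministic polynomial time.

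\begin{corollary}\label{cor:ident}
Let $G$ be an anchored simple mixed graph and let $\theta$ be generic.
\begin{itemize}
\item[(i)] No other real or complex parameter for $G$ has covariance matrix $\phi(\theta)$.
\item[(ii)] Call a parameter \emph{damped} if the product of its coefficients along every directed cycle has modulus less than $1$. If $\theta$ is damped, then it is the only damped parameter, for any mixed graph, with covariance matrix $\phi(\theta)$ and at most $|D|+|B|$ nonzero edge coefficients.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:equiv}, any competitor is some $\theta^\pi$. If $\pi(k)\ne k$, then $\pi(k)\to k$ is an edge of $G$. By \eqref{eq:reversal}, $\theta^\pi$ has the coefficient $1/\lambda_{\pi(k)k}$ on the opposite edge $k\to\pi(k)$. This edge is absent from the simple graph $G$, which proves (i). The product along a reversed cycle is the reciprocal of the original product, which proves (ii).
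\end{proof}

The use of a stability condition to choose among reversals is due to \cite{lacerda}. Part (i) covers graphs that the half-trek criterion \cite{foygel} cannot reach. That criterion starts from a vertex whose parents have instruments that are not half-trek reachable from it. No such vertex exists in a strongly connected graph with $p\geq2$.

\begin{example}
Let $V=\mathbb Z/8\mathbb Z$, with edges $i\to i+1$ and $i\bi i+3$ for all $i$. The skeleton is bipartite and every vertex has three arrowheads, so the graph is anchored by Example~\ref{ex:triangle}. Its parameters are generically identifiable. It has a single directed cycle, and hence exactly one other mixed graph is equivalent to it. That graph has edges $i+1\to i$ and $i\bi i+3$. The two graphs have different collider triples.
\end{example}

\begin{example}
Some hypothesis on arrowheads is needed. Suppose that the only arrowhead at $k$ belongs to an edge $k\bi j$. Replacing this edge by $k\to j$ preserves the skeleton and the collider triples. By \cite[\S4]{amendola}, the new graph is equivalent to the old one up to closure. It is not a reversal, since it has fewer bidirected edges.
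\end{example}

\section{Random Graphs}
\label{sec:random}

We now show that anchored graphs are the rule. Consider a random simple mixed graph in which the states of different vertex pairs are independent, though not necessarily identically distributed.

\begin{theorem}\label{thm:random}
Fix $\alpha,\nu\in(0,1)$ with $\alpha^2<\nu(1-\alpha)$. Suppose that, for all $u\neq v$,
\[
\mathbb P(u\to v)\le\alpha,\qquad \mathbb P(u,v\text{ not adjacent})\ge\nu,\qquad \mathbb P(u\in\inc(v))\ge\rho .
\]
\begin{itemize}
\item[(i)] There is a constant $\gamma=\gamma(\alpha,\nu)>0$ such that $G$ is anchored with probability at least $1-\gamma^{-1}p^3e^{-\gamma\rho p}$.
\item[(ii)] If also $\mathbb P(u\to v)\ge\beta$ for all $u\neq v$, then the probability that $G$ has a simple reversal other than itself is at most
\[
\sum_{m\ge2}\big(p\,e^{-\beta^2(p-3)/6}\big)^m .
\]
\end{itemize}
\end{theorem}

\begin{proof}
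(i) By decreasing $\gamma$, we may assume that $\rho p$ exceeds any given constant.

Fix $k$. By Chernoff's bound, $|\inc(k)|\ge\rho(p-1)/2$ except with probability $e^{-\rho(p-1)/8}$. Condition on the edges at $k$. For two given vertices of $\inc(k)$, the probability that no third vertex of $\inc(k)$ is nonadjacent to both is at most $(1-\nu^2)^{|\inc(k)|-2}$. If such a third vertex exists for every pair, then the graph in (A1) is connected and each of its edges lies in a triangle. Then (A1) holds at $k$.

Next, fix $k\neq c$ and put
\begin{align*}
L&=\{k\}\cup\{l: k\to l\to c\},\\
R&=\{u\notin C_k\cup\{c\}: u\text{ is not adjacent to }c\}.
\end{align*}
Each vertex other than $k$ and $c$ belongs to $L$ with probability at most $\alpha^2$ and to $R$ with probability at least $\nu(1-\alpha)$. Different vertices do so independently. Let $\eta=\nu(1-\alpha)-\alpha^2>0$. By Hoeffding's inequality, $|R|-|L|\ge\eta p/2$ except with probability exponentially small in $p$. Furthermore, $R$ meets $\inc(k)$ except with probability $(1-\nu\rho)^{p-2}$.

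Condition on the edges at $k$ and $c$, and assume that both events occur. Choose $u_k\in R\cap\inc(k)$. For each remaining $l\in L$ in turn, look for $u_l\in\inc(l)$ among the unused vertices of $R$. There are at least $\eta p/2$ of these, and their pairs with $l$ have not yet been examined. So each step fails with probability at most $(1-\rho)^{\eta p/2}$. If no step fails and $k\to c$, then (A2) holds for the child $c$. A union bound over at most $p^3$ events of each kind proves (i).

(ii) Fix a permutation $\pi$ that moves $m\ge2$ vertices. Let $w$ be a moved vertex and let $u\notin\{w,\pi(w),\pi^2(w)\}$. Consider the event that $G$ contains both edges
\[
u\to w\qquad\text{and}\qquad\pi(w)\to\pi^{-1}(u).
\]
These edges lie on different vertex pairs, so the event has probability at least $\beta^2$. If it occurs and $\pi$ is admissible, then $G^\pi$ contains both $u\to\pi(w)$ and $\pi(w)\to u$, and is not simple.

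The map $(u,w)\mapsto(\pi(w),\pi^{-1}(u))$ is an involution on ordered pairs. Hence there are at least $m(p-3)/2$ distinct events of this form, and each potential directed edge belongs to at most one of them. An unordered pair carries two potential directed edges, so each event shares a vertex pair with at most two others. We can therefore select at least $m(p-3)/6$ events that depend on disjoint sets of pairs. The probability that none of them occurs is at most $e^{-\beta^2m(p-3)/6}$. At most $p^m$ permutations move exactly $m$ vertices, and summing over $m$ proves (ii).
\end{proof}

Suppose, for instance, that each of the three possible edges on a pair appears with probability $q\le1/4$. If $q\ge K\log(p)/p$ for a large constant $K$, then with probability tending to one the equivalence class consists exactly of the reversals. If $q^2\ge7\log(p)/p$, then with probability tending to one the class contains no other simple graph.

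The choice $\alpha=\nu=\rho=1/3$ covers two further cases. One is the uniform distribution on simple graphs without bidirected edges. The other is the uniform distribution on acyclic simple mixed graphs with a given topological order. An acyclic graph has no nontrivial reversal, so almost every graph of the second kind is equivalent to no other mixed graph at all.

The uniform distribution on all simple mixed graphs, used in the simulations of \cite{amendola}, shows how much information lies beyond conditional independence.

\begin{corollary}\label{cor:uniform}
All but a fraction $e^{-\Omega(p)}$ of the $4^{\binom p2}$ simple mixed graphs on $p$ vertices have the following three properties.
\begin{itemize}
\item[(i)] No other simple mixed graph is algebraically equivalent to $G$.
\item[(ii)] The parameters of $G$ are generically identifiable.
\item[(iii)] No two vertices of $G$ are d-separated by any set.
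\end{itemize}
In particular, the simple mixed graphs form $(1-e^{-\Omega(p)})\,4^{\binom p2}$ distributional equivalence classes, while almost all of them lie in a single Markov equivalence class.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:random} with $\alpha=\nu=\beta=1/4$ and $\rho=1/2$. Theorem~\ref{thm:equiv} and Corollary~\ref{cor:ident} then give (i) and (ii).

Except with probability $2p^2(15/16)^{p-2}$, every two vertices $u,v$ have a common child and are joined by a directed path of length two from $u$ to $v$. Let $w$ be a common child of $u$ and $v$, and let $Z\subseteq V\setminus\{u,v\}$. If $w$ is in $Z$ or has a descendant in $Z$, then $u\to w\leftarrow v$ is d-connecting given $Z$. Otherwise, every directed path from $w$ to $u$ avoids $Z$. Such a path exists, and together with $v\to w$ it contains a directed path from $v$ to $u$ that avoids $Z$. This proves (iii).
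\end{proof}

\section{Score-Based Selection}
\label{sec:score}

Let $\hat\Sigma$ be the sample covariance matrix of $n$ independent draws from a centered normal distribution with covariance matrix $\Sigma_0$. Let $\ell$ be the Gaussian log-likelihood. A simple mixed graph $H$ with $m$ edges receives the score
\[
s(H)=\sup_{\Sigma\in\mathcal M_H}\ell(\Sigma;\hat\Sigma)-\mathrm{pen}(m,n).
\]
We assume that $\mathrm{pen}(m,n)=o(n)$ and that $\mathrm{pen}(m+1,n)-\mathrm{pen}(m,n)\to\infty$ for every $m$. The Bayesian information criterion satisfies these assumptions, and so does the increased penalty proposed in \cite{amendola}.

\begin{theorem}\label{thm:bic}
Let $G$ be an anchored simple mixed graph, and let $\Sigma_0=\phi(\theta)$ for a generic real parameter $\theta$. With probability tending to one as $n\to\infty$, the maximizers of $s$ over all simple mixed graphs are exactly the simple reversals of $G$. For all but a fraction $e^{-\Omega(p)}$ of simple mixed graphs $G$, the unique maximizer is therefore $G$ itself.
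\end{theorem}

\begin{proof}
Given Theorem~\ref{thm:equiv}, the argument is the standard one \cite{haughton}. We have $\ell(\hat\Sigma;\hat\Sigma)-\ell(\Sigma;\hat\Sigma)=\frac n2\,d(\Sigma,\hat\Sigma)$, where
\[
d(\Sigma,\hat\Sigma)=\tr(\Sigma^{-1}\hat\Sigma)-\log\det(\Sigma^{-1}\hat\Sigma)-p\ \ge0 .
\]
Since $n\,d(\Sigma_0,\hat\Sigma)=O_P(1)$, no graph exceeds the maximized log-likelihood of $G$ by more than $O_P(1)$. Graphs with more edges than $G$ thus have a smaller score with probability tending to one.

Suppose that $H$ has at most as many edges as $G$ and is not a reversal. By Theorem~\ref{thm:equiv} and \eqref{eq:dim}, $\mathcal V_H$ does not contain $\mathcal V_G$. So for generic $\theta$, the matrix $\Sigma_0$ has positive distance from $\mathcal M_H$. The quantity $d(\Sigma,\hat\Sigma)$ is small only if all eigenvalues of $\Sigma^{-1}\hat\Sigma$ are near $1$. As $\hat\Sigma\to\Sigma_0$, its infimum over $\mathcal M_H$ stays bounded away from zero. Hence $H$ loses a term of order $n$ in the log-likelihood, which dominates the penalties.

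Finally, reversals of $G$ have the same number of edges and the same model closure as $G$, and so the same score. The last statement follows from Theorem~\ref{thm:random}, as in Corollary~\ref{cor:uniform}.
\end{proof}

\section{Conclusion}

For anchored simple mixed graphs, a generic covariance matrix determines the structural equations up to the choice of the variable for which each equation is solved. Almost all simple mixed graphs are anchored, and for almost all of them simplicity removes this last ambiguity. Feedback, confounding and Gaussian errors together therefore do not prevent identification of a typical graph, even one that has no conditional independences.

Our results have three limitations. Anchoring is a sufficient condition, and we do not characterize equivalence for all simple graphs. In particular, the condition excludes vertices with only one or two arrowheads, which are common in small graphs. For such graphs, only the local statements of Theorem~\ref{thm:local} and Corollary~\ref{cor:feedback} apply. Second, the results concern generic parameters and give no finite-sample bounds. Third, Theorem~\ref{thm:bic} is about the global maximizer of the score, and we do not show that greedy search finds it. An efficient algorithm that recovers an anchored graph from its covariance matrix is the natural next goal.

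\end{document}
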